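\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\zfrak}{{\mathfrak z}}
\newcommand{\yfrak}{{\mathfrak y}}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\kow}{\varDelta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
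\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Right coideal subalgebras of quantum affine algebras]
{Right coideal subalgebras\\ of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a quantum affine algebra of any type, with $q$ transcendental. We show that every right coideal subalgebra of $U$ whose grouplike elements form a group arises, by means of a character, from exactly one member of a list of standard comodule algebras. The list is indexed by a subgroup of the root lattice, two biclosed sets of real roots, a weighted matching between their walls, and an alternating form on a space of imaginary root vectors. The proof combines reflections of comodule algebras with parabolic induction from loop Levi subalgebras.
\end{abstract}

\maketitle

\section{Introduction}
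Let $\gfrak$ be an affine Kac--Moody algebra and let $U=U_q(\gfrak)$ be its quantized enveloping algebra, with coproduct $\kow$ and Cartan part $U^0$. A subalgebra $C$ with $\kow(C)\subseteq C\ot U$ is a right coideal subalgebra. Hopf subalgebras of $U$ are scarce, and coideal subalgebras take over the role of Lie subalgebras. In finite type, Heckenberger and Kolb \cite{HK1} classified the right coideal subalgebras $C$ of the Borel part $U^{\ge0}$ for which $C\cap U^0$ is a Hopf algebra. All of them are obtained from the algebras $U^+[w]$ by evaluating a character on the first tensor factor of the coproduct. They asked whether a description by standard algebras and characters exists for the whole quantized enveloping algebra. We give such a description for all quantum affine algebras.

Let $Q$ be the root lattice. Every Hopf subalgebra of $U^0$ is the group algebra $T_L$ of a subgroup $L\subseteq Q$. We introduce combinatorial objects $\bd$, called $L$-data, and construct a right $U$-comodule algebra $C(L,\bd)\supseteq T_L$ for each of them. Our first main result is Theorem \ref{thm:coid}.

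\smallskip
\noindent\textit{The right coideal subalgebras $C$ of $U$ with $C\cap U^0=T_L$ correspond bijectively to the pairs $(\bd,\phi)$, where $\bd$ is an $L$-datum and $\phi$ is a character of $C(L,\bd)$ which extends the counit of $T_L$. The character is taken up to the action of an explicit vector group.}
\smallskip

Coideal subalgebras of quantum affine algebras appear as symmetries of integrable systems with a boundary \cite{DM}. The best known examples are the twisted $q$-Yangians \cite{MRS} and the $q$-Onsager algebras \cite{BB}. Both belong to Kolb's extension \cite{Ko} of Letzter's theory of quantum symmetric pairs \cite{Le}. Letzter characterized her algebras among the coideal subalgebras with a prescribed classical limit, and Lu \cite{Lu} has recently done the same for twisted Yangians. Without such a prescription, the classifications in the literature concern finite root systems. They cover coideal subalgebras of the Borel part \cite{KS}, \cite{HS}, \cite{HK1} and those which contain $U^0$ \cite{HK2}. Vocke \cite{Vo} found generators in general and treated $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. The general problem in finite type is recorded as open in \cite{LV}. For a simple Lie algebra it is the special case of our setting in which the data below come from two Weyl group elements.

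The theorem rests on a classification of comodule algebras in which no embedding into $U$ is assumed. Weyl group elements are replaced by the biclosed sets of Dyer and Barkley--Speyer \cite{BS}. A biclosed set has finitely many walls, and it determines a loop Levi subalgebra of $\gfrak$. Our second main result is Theorem \ref{thm:comod}.

\smallskip
\noindent\textit{Every right $U$-comodule algebra with socle $T_L$, on which $T_L$ acts diagonalizably by conjugation, is isomorphic to $C(L,\bd)$ for a unique $\bd=(\Psi_1,\Psi_2,c,V,\omega)$. Here $\Psi_1,\Psi_2$ are arbitrary biclosed sets. The function $c$ assigns an arbitrary scalar to each pair of a wall $\beta$ of $\Psi_1$ and a positive wall $\gamma$ of $\Psi_2$ with $\beta+\gamma\in L$ and $\beta-\gamma\in L^\perp$. Finally, $V$ is a space of imaginary root vectors from the centers of the two Levi subalgebras, and $\omega$ is an alternating form on $V$.}
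\smallskip

In view of Drinfeld's description of Poisson homogeneous spaces \cite{Dr}, this is a quantum and affine analog of the classification of Lagrangian subalgebras by generalized Belavin--Drinfeld triples \cite{Ka}, \cite{EL}.

For the proof we pass by a cocycle twist to the tensor product of the two Borel parts. Twists are used in a similar way in \cite{Mo} and \cite{KY}. We then reflect comodule algebras. For graded coideal subalgebras this idea is due to Heckenberger and Schneider \cite{HS}, and it is related to the partial dualization of \cite{BLS}. In affine type the reflections need not terminate. The main step is to show that the algebra is then induced from a loop Levi subalgebra. We deduce this from a block decomposition of the algebra as a bimodule over its Borel part. The Levi subalgebras are realized as subquotients, in the spirit of the semistable categories of \cite{BKT}, and they are identified by a positivity argument of Sevenhant and Van den Bergh \cite{SV}.

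Like the first main theorem of \cite{HK1}, our description of coideal subalgebras is in terms of characters. We have no analog of the second main theorem of \cite{HK1}, which lists the characters of $U^+[w]$. In particular, we do not decide which algebras $C(L,\bd)$ have a character.

Section \ref{sec:refl} contains the twist and the reflections. Section \ref{sec:one} treats a single Borel part, and Section \ref{sec:class} contains the classification. Two lemmata on affine root systems are proved in the appendix.

\section{Comodule algebras and reflections}\label{sec:refl}
\subsection{Quantum affine algebras and biclosed sets}
Let $k$ be a field of characteristic zero and let $q\in k$ be transcendental over $\Q$. The affine Kac--Moody algebra $\gfrak$ may be twisted or untwisted. Let $\Pi$ be its set of simple roots, $Q=\Z\Pi$, $W$ the Weyl group, $\Phi=\Phi^+\cup\Phi^-$ the set of \emph{real} roots, and $\delta$ the smallest positive imaginary root. The invariant form on $Q$ is normalized so that $(\al,\al)\in2\N$ for $\al\in\Pi$. It is positive semidefinite with radical $\Z\delta$. The algebra $U$ is generated by $E_\al,F_\al$ for $\al\in\Pi$ and $K_\mu$ for $\mu\in Q$, subject to the Drinfeld--Jimbo relations. The $K_\mu$ are grouplike and
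\begin{align*}
\kow(E_\al)=E_\al\ot1+K_\al\ot E_\al,\qquad
\kow(F_\al)=F_\al\ot K_\al^{-1}+1\ot F_\al.
\end{align*}
The $K_\mu$ form a basis of the coradical $U^0$, so the central element $K_\delta$ is not specialized. For a subgroup $L\subseteq Q$ let $T_L$ be the span of the $K_\mu$ with $\mu\in L$, and let $L^\perp\subseteq Q$ be the orthogonal complement.

Let $\theta:Q\to\R$ be a linear form with $\theta(\delta)=0$. The set $\Phi^\theta=\Phi\cap\ker\theta$ is a possibly empty orthogonal union of irreducible affine root systems. A \emph{base} of $\Phi^\theta$ is the set of simple roots of a positive system $\{\beta\,|\,h(\beta)>0\}$, where $h$ is a generic linear form with $h(\delta)>0$. Thus bases correspond to alcoves, and any two are joined by a gallery of steps $\Sigma\mapsto s_\al\Sigma$ with $\al\in\Sigma$. Let $\Pi^\theta$ be the base contained in $\Phi^+$. For a subset $J$ of a base let $\Phi_J^+$ be the set of positive roots of the subsystem generated by $J$. If $J$ is a connected component of the base, then $\delta$ is a linear combination of $J$ with positive coefficients.

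\begin{defi}
A subset of $\Phi$ is \emph{biclosed} if it is of the form
\begin{align}\label{eq:bicl}
\Psi=\{\beta\in\Phi\,|\,\theta(\beta)>0\}\cup\bigcup_J\epsilon_J\Phi_J^+,
\end{align}
where $\theta(\delta)=0$, $J$ runs over the components of a base of $\Phi^\theta$, and $\epsilon_J=\pm1$. The elements of $\partial\Psi=\bigcup_J\epsilon_JJ$ are the \emph{walls} of $\Psi$.
\end{defi}

The name comes from \cite[Theorem 1.1]{BS}, by which the sets $\Psi\cap\Phi^+$ are the biclosed subsets of $\Phi^+$ in the usual sense. We do not use that theorem. By Lemma \ref{lem:flip} the set $\Psi$ determines $\Phi^\theta$, the base, and the signs. For each $\Psi$ we fix a form $\theta=\theta_\Psi$ as in \eqref{eq:bicl}. Distinct walls have nonpositive scalar product.

\subsection{Right coideal subalgebras and characters}
\begin{defi}
An \emph{$L$-algebra} is a right $U$-comodule algebra $(C,\rho)$ containing $T_L$ as a comodule subalgebra, such that the socle $\rho^{-1}(C\ot U^0)$ equals $T_L$ and the action of $L$ on $C$ by conjugation is diagonalizable. Isomorphisms of $L$-algebras are required to be the identity on $T_L$.
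\end{defi}

A right coideal subalgebra $C$ with $C\cap U^0=T_L$ is an $L$-algebra. For any $L$-algebra $C$ let $\Char_L(C)$ be the set of algebra homomorphisms $\phi:C\to k$ which agree with the counit $\varepsilon$ on $T_L$. Put $C_\phi=(\phi\ot\id)\rho(C)$ as in \cite{HK1}.

\begin{lem}\label{lem:char}
The map $\phi\mapsto C_\phi$ induces a bijection from $\Char_L(C)/\Aut(C)$ onto the set of right coideal subalgebras of $U$ which meet $U^0$ in $T_L$ and are isomorphic to $C$.
\end{lem}
\begin{proof}
The map $j=(\phi\ot\id)\rho$ is a homomorphism of comodule algebras $C\to U$. It is the identity on the socle $T_L$, and hence it is injective. Conversely, any such homomorphism $j$ arises from the unique character $\phi=\varepsilon j$. Two embeddings have the same image if and only if they differ by an automorphism.
\end{proof}

\subsection{Connected module algebras}
Let $\Lambda=Q\oplus Q$ with the form
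\[
(\mu\oplus\nu)\cdot(\mu'\oplus\nu')=(\mu,\mu')-(\nu,\nu').
\]
We write $Q_i,\Phi_i,\Pi_i,\delta_i$ for the copies of $Q,\Phi,\Pi,\delta$ in the summand $i\in\{1,2\}$. The radical of $\Lambda$ is $\Lambda_0=\Z\delta_1+\Z\delta_2$. Let $N\subseteq\Lambda$ be a subgroup with $N\cdot N=0$. The cases we need are $N=0$ and
\begin{align*}
N=N_L=\{\mu\oplus\nu\,|\,\mu+\nu\in L,\ \mu-\nu\in L^\perp\}.
\end{align*}
Let $T$ be the group algebra of $N$, with basis elements $u_n$ of degree $n$. We will often use that
\begin{align}\label{eq:iso}
\lambda\cdot\lambda\neq0\quad\Longrightarrow\quad\lambda\notin N+\Lambda_0 .
\end{align}
In particular, $N\cap(Q_i+\Lambda_0)\subseteq\Lambda_0$.

Let $\Sigma\subseteq\Phi_1\cup\Phi_2$ be a finite set such that $a_{\al\beta}=2\al\cdot\beta/\al\cdot\al\le0$ for all distinct $\al,\beta\in\Sigma$. Let $U^+(\Sigma)$ be generated by elements $E_\al$ of degree $\al\in\Sigma$, subject to the quantum Serre relations with $q_\al=q^{\al\cdot\al/2}$. By \cite[33.1]{Lus} this is a tensor product of two of Lusztig's algebras $\mathbf f$, with parameters $q$ and $q^{-1}$, and it has the classical Hilbert series. If $\al\neq\beta$ lie in the same $\Phi_i$, then $\beta-\al$ has nonzero square. So does the degree $(1-a_{\al\beta})\al+\beta=s_\al(\beta-\al)$ of their Serre relation.

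Let $\zfrak$ be a vector space graded by $\N\delta_1\cup\N\delta_2$, with finite-dimensional components, and put
\[
M=M(\Sigma,\zfrak)=U^+(\Sigma)\ot\Sym\zfrak .
\]
The \emph{generators} of $M$ are the $E_\al$ and the homogeneous elements of $\zfrak$. We give $E_\al$ the height $1$ and $\zfrak_{n\delta_i}$ the height $n$. All $M$-modules are $\Lambda$-graded, and each of their elements is required to be killed by all elements of large height. Hence every nonzero module $Y$ has a nonzero space $Y^M$ of invariants. Let $x\mapsto\sum x'\ot x''$ be the twisted coproduct of $M$ for which the generators are primitive \cite[1.2]{Lus}. Degrees in $\Lambda$ are denoted by $|\cdot|$.

\begin{defi}
A \emph{skew derivation} of degree $\mu$ of a $\Lambda$-graded algebra is a linear map $D$ of degree $\mu$ with $D(ab)=D(a)b+q^{\mu\cdot|a|}aD(b)$. An \emph{$M$-algebra} is a $\Lambda$-graded algebra $A$ which is an $M$-module on which the generators act by skew derivations. It is \emph{connected} if $A^M=T$ and $u_na=q^{-n\cdot|a|}au_n$ for all $n\in N$ and all homogeneous $a$.
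\end{defi}

Isomorphisms of connected algebras are the identity on $T$. By an equivalence between two classes of algebras we mean an equivalence of the groupoids formed by their isomorphisms. The graded dual $M^*$ is a connected $M$-algebra for $N=0$, with
\begin{align}\label{eq:conv}
(xf)(y)=f(yx),\qquad (fg)(y)=\sum q^{|y''|\cdot|f|}f(y')g(y'').
\end{align}
As Lusztig's form is nondegenerate, $U^+(\Sigma)^*$ is generated by the functionals dual to the $E_\al$, and the Serre relations are defining relations.

\begin{prop}\label{prop:twist}
For $N=N_L$ there is an equivalence between $L$-algebras and connected $U^+(\Pi_1)\ot U^+(\Pi_2)$-algebras.
\end{prop}
\begin{proof}
The grouplike elements $K_\lambda$ of $H=U^{\ge0}\ot U^{\le0}$ are indexed by $\Lambda$. Put $x_\al=E_\al\ot1$ for $\al\in\Pi_1$ and $x_\al=1\ot F_\al K_\al$ for $\al\in\Pi_2$. By the self-duality of $\mathbf f$, a right $H$-comodule algebra is the same as a $U^+(\Pi_1)\ot U^+(\Pi_2)$-algebra. The grading and the action are read off from
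\[
\rho(a)=a\ot K_{|a|}+\textstyle\sum_\al E_\al(a)\ot x_\al K_{|a|}+\text{terms of higher order in the }x_\al .
\]
The Drinfeld double $H^\sigma$ is obtained from $H$ by twisting the product with a $2$-cocycle $\sigma$ \cite{DT}. It is free over the group algebra of the central group $Z=\{K_\mu\ot K_{-\mu}\}$, and the quotient by $Z$ is $U$. By \cite[Theorem 1]{Ta1}, the functor $C\mapsto\tilde C=C\,\square_U H^\sigma$ is an equivalence from $U$-comodule algebras to $H^\sigma$-comodule algebras which contain $kZ$ as a central comodule subalgebra. Here $L$-algebras correspond to those $\tilde C$ whose socle is the group algebra of $\tilde L=\{\mu\oplus\nu\,|\,\mu+\nu\in L\}$ and acts diagonalizably. Undoing the twist turns $\tilde C$ into an $H$-comodule algebra $\tilde A$ with the same underlying comodule.

For $l=\mu\oplus\nu\in\tilde L$ and $|a|=\mu'\oplus\nu'$ put
\[
g_l(a)=q^{(\mu+\nu,\mu'-\nu')}K_laK_l^{-1}\qquad\text{in }\tilde C.
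\]
These automorphisms commute with all $E_\al$. Undoing the twist multiplies conjugation by $q^{(\nu,\mu')-(\mu,\nu')}$, so in $\tilde A$ one has $g_l(a)=q^{l\cdot|a|}K_laK_l^{-1}$. Let $A\subseteq\tilde A$ be the subalgebra fixed by all $g_l$. Its invariants are spanned by the $K_n$ with $n\in N$. They commute in $\tilde A$ and $N$ is free abelian, so we may identify their span with $T$ once and for all. Then $A$ is connected. Each joint eigenspace of the $g_l$ is a subcomodule. Hence it contains some $K_m$ and equals $AK_m$. Thus $\tilde A$ is the tensor product over $T$ of $A$ and the twisted group algebra of $\tilde L$, with $K_la=q^{-l\cdot|a|}aK_l$ for $a\in A$.

Conversely, this formula defines an $H$-comodule algebra $\tilde A$ for any connected $A$. For $K_l\in Z$ the map $g_l$ is the identity on both tensor factors, and so $Z$ is central in the twisted algebra $\tilde C$.
\end{proof}

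\subsection{Reflections}
Let $A$ be a connected $M(\Sigma,\zfrak)$-algebra. We call $\al\in\Sigma$ \emph{pure} in $A$ if there is an element $X_\al$ of degree $-\al$ which satisfies $E_\al(X_\al)=1$ and is killed by all other generators. By \eqref{eq:iso} this element is unique.

\begin{lem}\label{lem:basic}
Let $A$ be a connected $M$-algebra.

(1) If $M=U^+(J)$ with $J\subseteq\Phi_i$ and no root is pure, then $A=T$.

(2) Let $D$ be a skew derivation of degree $\mu$ which commutes with $M$, where $\mu\cdot\mu\neq0$. Then $D(T)=0$. If $a$ is killed by all elements of height $>n$, then $D(a)$ is killed by all elements of height $\ge n$. Hence any product of $n+1$ such maps kills $a$.
\end{lem}
\begin{proof}
(1) Otherwise there is a homogeneous $a\notin T$ with $E_\al(a)\in T$ for all $\al$. By \eqref{eq:iso} exactly one $E_\al(a)$ is nonzero, and $aE_\al(a)^{-1}$ shows that $\al$ is pure.

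(2) We have $D(T)\subseteq A^M=T$, and so $D(T)=0$ by \eqref{eq:iso}. Elements of height at least $n$ map $a$ into $T$.
\end{proof}

\begin{prop}\label{prop:refl}
Let $\al\in\Sigma$. There is an equivalence between connected $M(\Sigma,\zfrak)$-algebras $A$ in which $\al$ is pure and connected $M(s_\al\Sigma,\zfrak)$-algebras $A'$ in which $-\al$ is not pure. As a graded algebra $A'=\ker E_\al$, and $A=\bigoplus_{n\ge0}X_\al^nA'$. Generators of degree orthogonal to $\al$ act on this sum through their action on $A'$.
\end{prop}
\begin{proof}
Write $M=M(\Sigma,\zfrak)$ and $E=E_\al$. Let $P$ be the Hopf algebra obtained from $M$ by adjoining $F=F_\al$ and $K_\beta^{\pm1}$ for $\beta\in\Sigma$, with relations and coproduct as in $U$ and with $\zfrak$ central and primitive. We let $K_\beta$ act in degree $\lambda$ by $q^{\beta\cdot\lambda}$. Lusztig's automorphism $\tau=T''_{\al,1}$ acts on $P$. We identify $M'=M(s_\al\Sigma,\zfrak)$ with $\tau^{-1}(M)$ by $E_{s_\al\beta}=\tau^{-1}(E_\beta)$. The subalgebra $P'$ generated by $M'$ and the $K_\beta^{\pm1}$ is a Hopf subalgebra for $\kow'=(\tau^{-1}\ot\tau^{-1})\kow\tau$. For $\cN=M\cap M'$ one has by \cite[38.1]{Lus}
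\begin{align}\label{eq:N}
M=\cN\ot k[E]=k[E]\ot\cN,\qquad M'=k[K_\al^{-1}F]\ot\cN,\qquad P=P'\ot k[E].
\end{align}
Grade $P=\bigoplus_{d\ge0}P_d$ by the height, but with $E$, $F$, and the $K_\beta$ in degree $0$. Each $\cN_d$ is finite-dimensional.

Let $\Theta=1\ot1-(q_\al-q_\al^{-1})F\ot E+\cdots$ be the quasi-$R$-matrix of rank one. By \cite[4.2.4, 37.3.2]{Lus} it satisfies
\[
(\kow\ot\id)(\Theta)\,\Theta_{12}=(\id\ot\kow)(\Theta)\,\Theta_{23},\qquad
\kow(p)\,\Theta=\Theta\,\kow'(p)\quad(p\in P).
\]
Consider a $P$-module on which $E$ is locally nilpotent. By these identities, a product $m$ makes it a module algebra for $\kow$ if and only if $a*b=m(\Theta(a\ot b))$ makes it a module algebra for $\kow'$. Note that $a*b=ab$ if $E(b)=0$.

\emph{From $A'$ to $A$.} For a graded $(P',\kow')$-module algebra $A'$ let $G(A')$ be the space of $P'$-linear maps $f:P\to A'$ with $f(E^n)=0$ for large $n$. For each $p\in P$ there is $n_0$ with $E^np\in PE^{n-n_0}$ for all $n\ge n_0$. So $P$ acts on $G(A')$ by right translation. Convolution with respect to $\kow'$ defines a product $*$, and hence a product for which $G(A')$ is a $(P,\kow)$-module algebra. Evaluation at $1$ identifies $\ker E$ with $A'$, and $G(A')^M$ with $(A')^\cN$. The subalgebra $G(k)$ contains an element $X$ with $E(X)=1$ which is killed by the other generators of $M$.

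Let $A'$ be connected with $-\al$ not pure. Lemma \ref{lem:basic}(1) for $J=\{-\al\}$ gives $(A')^\cN=T$. Each $f$ is killed by $M_d$ for large $d$, since $E^nM_d\subseteq\cN_dk[E]$. As $E$ is locally nilpotent, \eqref{eq:N} shows that $f$ is killed in large height. Finally, $q^{-n\cdot\al}u_nXu_n^{-1}=X$ by the uniqueness of $X$. So $G(A')$ is connected and $\al$ is pure.

\emph{From $A$ to $A'$.} Let $A$ be connected and let $X=X_\al$. The relation $EX=q_\al^{-2}XE+1$ gives $A=\bigoplus X^n\ker E$. Define
\begin{align}\label{eq:F}
F(a)=\big(aX-XK_\al^{-1}(a)\big)/(q_\al-q_\al^{-1}).
\end{align}
Then $F(ab)=F(a)K_\al^{-1}(b)+aF(b)$ and $[E,F]=(K_\al-K_\al^{-1})/(q_\al-q_\al^{-1})$, and $F$ commutes with the other generators. So $A$ is a $(P,\kow)$-module algebra, and $a*X=XK_\al^{-1}(a)$. Hence $XA=A*X$ is a left ideal for $*$. It is a right ideal because $F(XA)\subseteq XA$, and it is $P'$-stable because $P'X\subseteq XA$. Thus $A'=A/XA\cong\ker E$ is a $(P',\kow')$-module algebra. The homomorphism $A\to G(A')$ which sends $a$ to $p\mapsto pa+XA$ is bijective, as $A=\bigoplus X^n\ker E$. In particular $(A')^\cN=T$, so $(A')^{M'}=T$ and $-\al$ is not pure.

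We must check that $F$ is locally nilpotent on $A'$. It kills $T$ by \eqref{eq:F}. For $a\in A'$ use induction on the largest $e$ with $\cN_ea\neq0$. By induction some $F^m$ kills the finite-dimensional space $\sum_{d>0}\cN_da$. For large $n$ and $0<d\le e$ one has $\cN_dF^n\subseteq P'F^m\cN_d$, by \eqref{eq:N} and a comparison of weights. So $F^na\in(A')^\cN=T$ and $F^{n+1}a=0$.

It remains to see that the second construction, applied to $G(A')$, returns $A'$. Evaluation at $1$ is multiplicative for $*$ and has kernel $XG(A')$. Since $a*X=aX-(q_\al-q_\al^{-1})F(a)$, the given action of $F$ agrees with \eqref{eq:F} after evaluation at $1$. Their difference commutes with $E$, and hence it vanishes.
\end{proof}

We call $A$ and $A'$ \emph{reflections} of each other. Every connected algebra can thus be reflected at every root of $\Sigma$. The next construction replaces the missing longest element of an affine Weyl group.

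\begin{prop}\label{prop:long}
Let $J\subseteq\Phi_i$ be a component of $\Sigma$ and write $M=U^+(J)\ot M''$. Then $A\mapsto A'=A^{U^+(J)}$ is an equivalence between connected $M$-algebras in which all roots of $J$ are pure and connected $U^+(-J)\ot M''$-algebras in which no root of $-J$ is pure. It does not affect the purity of the other roots in $\Sigma\cap\Phi_i$.
\end{prop}
\begin{proof}
The Serre expressions in the $X_\al$, $\al\in J$, are invariant, so they vanish by \eqref{eq:iso}. Hence $A$ contains $U^+(J)^*$, and $A=U^+(J)^*\ot A'$ by the fundamental theorem on Hopf modules \cite{Ta2}. The maps
\begin{align}\label{eq:ad}
E_{-\al}(a)=X_\al a-q^{-\al\cdot|a|}aX_\al
\end{align}
are skew derivations. They satisfy the Serre relations, because they define the adjoint action. The Leibniz rule shows that they preserve $A'$ and commute with $M''$. As $(A')^{M''}=T$, Lemma \ref{lem:basic}(2) shows that $A'$ is a connected $U^+(-J)\ot M''$-algebra, and no root of $-J$ is pure.

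Conversely, let $A'$ be such an algebra. Then $(A')^{M''}=T$ by Lemma \ref{lem:basic}(1). Let $A=U^+(J)^*\ot A'$ be the smash product with cross relations \eqref{eq:ad}. These relations are respected by the action of $U^+(J)$ on the first factor and of $M''$ on the second. So $A$ is a connected $M$-algebra, and the two constructions are mutually inverse. Finally, if $\beta\in(\Sigma\cap\Phi_i)\setminus J$ is pure in $A$, then $E_{-\al}(X_\beta)\in T_{-\al-\beta}=0$.
\end{proof}

\section{Algebras over one Borel part}\label{sec:one}
Fix $i\in\{1,2\}$. We call $M=M(\Sigma,\zfrak)$ \emph{one-sided} if $\Sigma$ is a base of $\Phi_i^\theta$ for a given form $\theta$. The case $\Sigma=\Pi_i$ corresponds to $\theta=0$. Positivity of roots refers to $\Sigma$.

\subsection{Leading terms}
Let $M$ be one-sided and let $\Gamma\subseteq Q_i+\Lambda_0$ be its monoid of degrees. Order $\Lambda$ by an injective linear form $h$ which is positive on $\Sigma$ and satisfies $h(\delta_1)=1$ and $h(\delta_2)=\sqrt2$. Bounded subsets of $\Gamma$ are finite. The order on a coset of $\Lambda_0$ does not depend on $h$ or $\Sigma$. Evaluation at a generic point of a wall of the alcove shows:
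\begin{align}\label{eq:simple}
\text{each $\al\in\Sigma$ is indecomposable in $\Gamma$ and minimal in $\Gamma\cap(\al+\Lambda_0)$.}
\end{align}

Let $A$ be a connected $M$-algebra. For homogeneous $a\neq0$ let $\ld(a)$ be the largest $\mu$ with $M_\mu a\neq0$. Then $M_{\ld(a)}a\subseteq T$, and so
\begin{align}\label{eq:ld}
n=|a|+\ld(a)\in N.
\end{align}
Define the \emph{leading term} $\bar a\in M^*_{-\ld(a)}$ by $xa=\bar a(x)u_n$ for $x\in M_{\ld(a)}$. It is unchanged if $a$ is multiplied on the right by some $u_m$, so one can always arrange $n=0$. If $\bar a\bar b\neq0$, then it is proportional to $\overline{ab}$. If $x\bar a\neq0$ for a homogeneous $x\in M$, then it equals $\overline{xa}$. Hence the leading terms are the nonzero homogeneous elements of an $M$-subalgebra $\bar A\subseteq M^*$. For $N=0$ one has $A\cong\bar A$. A proper inclusion of connected algebras gives a proper inclusion of their algebras of leading terms. Define integers $m_\mu=m_\mu(A)$ by
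\[
\ch A=\sum_{\mu\in\Gamma}\dim\bar A_{-\mu}\,e^\mu=\prod_{\mu\in\Gamma\setminus\{0\}}(1-e^\mu)^{-m_\mu},
\]
and put $m_\mu=0$ for $\mu\notin\Gamma$.

\begin{lem}\label{lem:m}
(1) If $\al\in\Sigma$ is pure, then $m_\al=1$. Otherwise $m_\al=0$.

(2) If $A'$ is the reflection of $A$ at a pure root $\al$, then $\ch A'=(1-e^\al)\ch A$.

(3) Let $\mu\notin\Lambda_0$. If $\mu$ is a positive root of $\Phi_i^\theta$, then $m_\mu\in\{0,1\}$. Otherwise $m_\mu=0$.
\end{lem}
\begin{proof}
(1) By \eqref{eq:simple} we have $m_\al=\dim\bar A_{-\al}\le1$, with equality if $\al$ is pure. Conversely, let $\ld(a)=-|a|=\al$. If $x\in M$ is homogeneous and $0\neq xa\in T$, then $|x|\in\al+\Lambda_0$ and $|x|\le\al$. By \eqref{eq:simple} this forces $x\in kE_\al$. So all other generators kill $a$, and $\al$ is pure.

(2) Write $A=G(A')$. By (1) the root $-\al$ is not pure in $\bar A'$, so $G(\bar A')^M=k$. For homogeneous $f\in A$ let $\ld'(f)$ be the maximum of the elements $\ld(f(E_\al^n))+n\al$. By \eqref{eq:ld} they lie in one coset of $\Lambda_0$. The leading terms of the values which attain the maximum define a nonzero $\tilde f\in G(\bar A')$ of degree $-\ld'(f)$, and all homogeneous elements arise in this way. For $x\in M_\mu$ we have $\ld'(xf)\le\ld'(f)-\mu$, with equality if and only if $x\tilde f\neq0$. The latter holds for some $x$ of degree $\ld'(f)$, because $G(\bar A')^M=k$. Hence $\ld(f)\ge\ld'(f)$. The reverse inequality holds since $\ld'$ vanishes on $T$. Thus $\bar A\cong G(\bar A')$, which gives (2).

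(3) There is a base of $\Phi_i^\theta$ whose monoid does not contain $\mu$. Reflect $A$ along a minimal gallery to this base. By (2) the number $m_\mu$ can change only at a step at which $\mu$ is the simple root being reflected. Now apply (1).
\end{proof}

Define, with $\beta$ running over the positive roots of $\Phi_i^\theta$,
\[
\Psi(A)=\{\gamma\in\Phi_i\,|\,\theta(\gamma)>0\}\cup\{\beta\,|\,m_\beta=1\}\cup\{-\beta\,|\,m_\beta=0\}.
\]
By Lemma \ref{lem:m} this set is unchanged by reflections, and $\Psi(A)\cap\Sigma$ is the set of pure roots.

\begin{lem}\label{lem:J}
Let $J$ be a component of $\Sigma$, or let $\theta=0$ and $J\subsetneq\Sigma$. If $J\subseteq-\Psi(A)$, then $\Phi_J^+\subseteq-\Psi(A)$. If $J$ is a component and $J\subseteq\Psi(A)$, then $\Phi_J^+\subseteq\Psi(A)$.
\end{lem}
\begin{proof}
We may assume that $A=\bar A\subseteq M^*$. Let no root of $J$ be pure. If $\theta=0$ and $J\subsetneq\Sigma$, then the part of $A$ with degrees in $\Z J$ is a connected $U^+(J)$-algebra, and it equals $k$ by Lemma \ref{lem:basic}(1). If $J$ is a component, then $f(E_\al x)=(xf)(E_\al)=0$ for $f\in A$, $\al\in J$, and $x\in M$. So $A$ vanishes on the ideal generated by these $E_\al$, and all degrees of $A$ are orthogonal to $J$. In both cases $m_\beta=0$ for $\beta\in\Phi_J^+$. If all roots of the component $J$ are pure, then $A=U^+(J)^*\ot A^{U^+(J)}$, and the degrees of the second factor are orthogonal to $J$.
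\end{proof}

\subsection{Parabolic induction}
Write $U^+=U^+(\Pi_i)$ and let $\theta(\delta_i)=0$. Let $U^+_{(s)}$ be the sum of the $U^+_\mu$ with $\theta(\mu)=s$. The right $U^+$-module
\[
Y^\theta=U^+\Big/\sum_{s<0}U^+_{(s)}U^+
\]
inherits the twisted coproduct. Its component $M^\theta=Y^\theta_{(0)}$ is a quotient algebra of $U^+_{(0)}$. It is a connected braided Hopf algebra, and it acts on $Y^\theta$ from the left.

\begin{lem}\label{lem:levi}
(1) The Hilbert series of $Y^\theta$ is $\prod(1-e^\beta)^{-\mult\beta}$, where $\beta$ runs over the positive roots, real or imaginary, with $\theta(\beta)\ge0$. The $M^\theta$-module $Y^\theta$ is free.

(2) There is a space $\zfrak^\theta$ graded by $\N\delta_i$ such that $M^\theta\cong M(\Pi_i^\theta,\zfrak^\theta)$, compatibly with the coproducts.
\end{lem}
\begin{proof}
(1) For a base $\Sigma$ of $\Phi_i$ and a linear form $\eta$, let $B(\Sigma,\eta)$ be the largest submodule of $U^+(\Sigma)^*$ on whose degrees $\eta\le0$. It is a subalgebra, and every connected algebra for $N=0$ with such degrees embeds into it. Let $\al\in\Sigma$ with $\eta(\al)>0$. Then $\al$ is pure in $B(\Sigma,\eta)$, and $-\al$ is not pure in $B(s_\al\Sigma,\eta)$. The reflection of either algebra embeds into the other. Hence $\ch B(s_\al\Sigma,\eta)=(1-e^\al)\ch B(\Sigma,\eta)$.

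If $\eta(\delta_i)>0$ and $\eta$ vanishes on no root, then $\eta$ is positive on some base $\Sigma$, and $B(\Sigma,\eta)=U^+(\Sigma)^*$. Following a minimal gallery to $\Pi_i$ we find that $\ch B(\Pi_i,\eta)$ is the product over the positive roots with $\eta(\beta)>0$. The dual of $Y^\theta$ is $B(\Pi_i,\theta)$. Up to any given height it agrees with $B(\Pi_i,\eta)$, where $\eta$ is $\theta$ plus a small generic positive multiple of the height. This gives the Hilbert series. The coproduct followed by the projection to $M^\theta\ot Y^\theta$ makes $Y^\theta$ a Hopf module, so it is free by \cite{Ta2}.

(2) We argue as in \cite{SV}. By symmetry let $i=1$, and work over $\Q(q)$, ordered so that $q$ is infinitely large. Lusztig's form on $U^+$ is positive definite by \cite[14.2.3]{Lus}. The orthogonal complement of $\sum_{s>0}U^+_{(-s)}U^+_{(s)}$ in $U^+_{(0)}$ consists of the elements $x$ for which $\sum x'\ot x''$ has no component with $\theta(|x'|)<0$. It is a subalgebra, and it maps isomorphically onto $M^\theta$. So $M^\theta$ carries a positive definite form for which product and coproduct are adjoint. The primitive elements are then the orthogonal complement of the decomposable ones, and hence they generate $M^\theta$.

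Let $x,y$ be orthogonal homogeneous primitive elements. The Gram matrix of $xy$ and $yx$ is
\[
(x,x)(y,y)\begin{pmatrix}1&q^{|x|\cdot|y|}\\ q^{|x|\cdot|y|}&1\end{pmatrix}.
\]
So $|x|\cdot|y|\le0$, and $xy=yx$ in case of equality. By (1) and \eqref{eq:simple}, the space $M^\theta_\al$ for $\al\in\Pi_1^\theta$ is spanned by one primitive element $E_\al$. A primitive element $x$ of any other degree satisfies $|x|\cdot\al\le0$ for all $\al\in\Pi_1^\theta$. As $\delta_1$ is a positive combination of each component, equality holds. Since $|x|\in\Z\Pi_1^\theta+\Z\delta_1$, we get $|x|\in\N\delta_1$. Let $\zfrak^\theta$ be the span of these $x$. It is central. The Serre expressions in the $E_\al$ have norm zero and vanish. We obtain a surjection $M(\Pi_1^\theta,\zfrak^\theta)\to M^\theta$. The form pulls back to a tensor product of nondegenerate forms, so the surjection is injective.
\end{proof}

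The dimensions of the components of $\zfrak^\theta$ follow from (1). For untwisted $\gfrak$, each $\zfrak^\theta_{n\delta_i}$ has the dimension of the center of the finite-dimensional Levi subalgebra defined by $\theta$.

Let $M''=M(\Sigma'',\zfrak)$ with $\Sigma''\cap\Phi_i=\emptyset$. For an $M^\theta\ot M''$-module $B$ let $\Ind B$ be the space of $M^\theta$-linear maps $Y^\theta\to B$ which vanish in large height. This is an exact functor. If $B$ is an algebra, then \eqref{eq:conv} and the action of $M''$ on values make $\Ind B$ a $U^+\ot M''$-algebra. A \emph{$\theta$-grading} of a connected $U^+\ot M''$-algebra is an algebra grading $A=\bigoplus_{s\le0}A_{(s)}$ by $\Lambda$-graded subspaces such that $T\subseteq A_{(0)}$, $U^+_{(s)}$ acts with degree $s$, and $M''$ acts with degree $0$.

\begin{lem}\label{lem:ind}
(1) If $B$ is a connected $M^\theta\ot M''$-algebra, then $\Ind B$ is connected. It has a $\theta$-grading with $(\Ind B)_{(0)}=B$.

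(2) If a connected algebra $A$ has a $\theta$-grading, then $A_{(0)}$ is a connected $M^\theta\ot M''$-algebra, and $\iota(a)(x)=(xa)_{(0)}$ defines an embedding $\iota:A\to\Ind A_{(0)}$.

(3) If $\Sigma''=\emptyset$, then $\ch\Ind B=\ch B\cdot\prod(1-e^\beta)^{-1}$, where $\beta\in\Phi_i^+$ and $\theta(\beta)>0$. In particular $\Psi(\Ind B)=\Psi(B)$.
\end{lem}
\begin{proof}
(1) An invariant map is determined by its value at $1$, which lies in $T$. The commutation rule for $u_n$ follows from \eqref{eq:conv}. The maps supported on $Y^\theta_{(s)}$ form the component of degree $-s$.

(2) The projection to $A_{(0)}$ is multiplicative and kills $U^+_{(s)}A$ for $s<0$. So $\iota$ is a well-defined homomorphism. It is injective because it is injective on $T$.

(3) Repeat the proof of Lemma \ref{lem:m}(2), with a homogeneous $M^\theta$-basis of $Y^\theta$ in place of the powers of $E_\al$. This gives $\overline{\Ind B}\cong\Ind\bar B$. Now use Lemma \ref{lem:levi}(1).
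\end{proof}

By \eqref{eq:iso} we can extend $\theta$ to a linear form on $\Lambda$ which vanishes on $N+\Lambda_0$. We do so from now on.

\begin{prop}\label{prop:bicl}
For every connected algebra $A$ over a one-sided $M$ the set $\Psi(A)$ is biclosed. If $\Sigma=\Pi_i$ and $\theta=\theta_{\Psi(A)}$, then $a\mapsto\theta(|a|)$ is the unique $\theta$-grading of $A$, and $A\cong\Ind A_{(0)}$.
\end{prop}
\begin{proof}
Reflection and induction preserve $\Psi=\Psi(A)$, so we may assume that $\Sigma=\Pi_i$. Consider a plane which is spanned by two roots and does not contain $\delta_i$. Its roots form a finite root system, and a set $J$ of simple roots for it is part of a base of $\Phi_i$. Reflect $A$ to that base, and then reflect at pure roots in the plane as long as possible. Each step removes one element of $\Psi$ from the positive roots in the plane, so the process stops. By Lemma \ref{lem:J}, the set $\Psi$ meets the plane in a positive system.

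Lemma \ref{lem:comb} now provides $\theta$ such that $\Psi$ contains all roots with $\theta>0$. For any such $\theta$, Lemma \ref{lem:m}(3) and \eqref{eq:ld} give $\theta(|a|)\le0$ for all $a$. So $a\mapsto\theta(|a|)$ is a $\theta$-grading. The series $\ch A_{(0)}$ is the part of $\ch A$ on which $\theta$ vanishes. By Lemma \ref{lem:ind}(3) we get $\ch\Ind A_{(0)}=\ch A$, and so $\iota$ is bijective. The $\theta$-grading is unique, because every homogeneous element can be moved to a nonzero element of $T$.

Lemma \ref{lem:comb} also provides a base of $\Phi_i^\theta$ each of whose components lies in $\Psi$ or in $-\Psi$. Reflect $A_{(0)}$ to this base. Lemma \ref{lem:J} shows that $\Psi$ has the form \eqref{eq:bicl}.
\end{proof}

\subsection{Reduction along a biclosed set}
Let $\Psi\subseteq\Phi_i$ be biclosed, let $\theta=\theta_\Psi$, and let $M''=M(\Sigma'',\zfrak)$ be as above.

\begin{prop}\label{prop:red}
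There is an equivalence $B\mapsto B^\flat$ between
\begin{enumerate}
\item[(a)] connected $M^\theta\ot M''$-algebras $B$ with $\Psi(B^{U^+(\Sigma'')})=\Psi$, and
\item[(b)] connected $\Sym\zfrak^\theta\ot M''$-algebras $B^\flat$ together with skew derivations $E_{-\beta}$ of degree $-\beta$, for $\beta\in\partial\Psi$, which commute with the action and satisfy the Serre relations.
\end{enumerate}
\end{prop}
\begin{proof}
Reflect $B$ along a fixed minimal gallery from $\Pi_i^\theta$ to the base in \eqref{eq:bicl}. This commutes with taking $U^+(\Sigma'')$-invariants. By Lemma \ref{lem:J} the condition in (a) now says that the pure roots in this base are exactly those in the components with $\epsilon_J=1$. Apply Proposition \ref{prop:long} to these components. We obtain an equivalence with connected $M(-\partial\Psi,\zfrak^\theta)\ot M''$-algebras in which no root of $-\partial\Psi$ is pure. By Lemma \ref{lem:basic} these are the objects in (b).
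\end{proof}

Let $\yfrak=\zfrak^\theta\oplus\zfrak$, with graded dual $\yfrak^*$. A \emph{Heisenberg pair} for $\yfrak$ consists of a $\Lambda$-graded $T$-submodule $V\subseteq T\ot\yfrak^*$ and an alternating $T$-bilinear map $\omega:V\times V\to T$ of degree zero. Let $\cW(V,\omega)$ be the algebra generated over the central subalgebra $T$ by $V$, with relations $vv'-v'v=\omega(v,v')$. Graded $T$-modules are free, so its associated graded algebra is $\Sym_TV$. The pairing of $\yfrak$ with $V$ makes $\cW(V,\omega)$ a connected $\Sym\yfrak$-algebra. Take it as $B^\flat$, with $\Sigma''=\emptyset$ and all $E_{-\beta}=0$, and define
\[
A(\Psi,V,\omega)=\Ind B .
\]

\begin{prop}\label{prop:one}
Every connected $M(\Pi_i,\zfrak)$-algebra is isomorphic to $A(\Psi,V,\omega)$ for a unique biclosed set $\Psi$ and a unique Heisenberg pair for $\zfrak^{\theta_\Psi}\oplus\zfrak$. Its automorphism group is the additive group $\Hom_T(V,T)_0$ of $T$-linear maps of degree zero.
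\end{prop}
\begin{proof}
By Propositions \ref{prop:bicl} and \ref{prop:red} it suffices to classify the objects in (b) for $\Sigma''=\emptyset$. The degrees of a connected $\Sym\yfrak$-algebra $B^\flat$ lie in $N+\Lambda_0$. So $T$ is central, and all $E_{-\beta}$ vanish by \eqref{eq:iso}.

Filter $B^\flat$ by the annihilators of $\Sym^{n+1}\yfrak$. The associated graded algebra is a $T$-subalgebra of $T\ot\Sym\yfrak^*$ which is stable under partial derivatives. Let $V$ be its linear part. In characteristic zero, a form of degree $n$ whose derivatives of order $n-1$ lie in $V$ belongs to $\Sym^n_TV$. So the subalgebra is $\Sym_TV$. Choose a graded $T$-linear lift of $V$ to $B^\flat$. Commutators of lifted elements are invariant and do not depend on the lift. They define $\omega$, and $B^\flat\cong\cW(V,\omega)$. The automorphisms are the changes of the lift.
\end{proof}

\subsection{Walls and skew derivations}
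Let $M$ be one-sided, let $A$ be a connected $M$-algebra, and let $\{i,j\}=\{1,2\}$. For $\mu\in Q_j$ with $\mu\cdot\mu\neq0$ let $\Der_\mu(A)$ be the space of skew derivations of degree $\mu$ which commute with $M$.

\begin{lem}\label{lem:wall}
Let $0\neq D\in\Der_\mu(A)$. Then there is a positive wall $\gamma$ of $\Psi(A)$ with $\mu-\gamma\in N$. Moreover, $\ld(D(a))\le\ld(a)-\gamma$ whenever $a$ is homogeneous and $D(a)\neq0$.
\end{lem}
\begin{proof}
The image of $D$ is a submodule, so it meets $T$. Let $\gamma$ be the least value of $\ld(b)$ among the homogeneous $b$ with $0\neq D(b)\in T$. Then $\mu-\gamma\in N$ by \eqref{eq:ld}, and $\gamma\notin\Lambda_0$ by \eqref{eq:iso}. If $D(a)\neq0$, choose $x$ of degree $\ld(D(a))$ with $xD(a)\neq0$. Then $\gamma\le\ld(xa)\le\ld(a)-\ld(D(a))$, as claimed.

The map $D$ is right $T$-linear by Lemma \ref{lem:basic}(2). So $a\mapsto D(a)u_{\gamma-\mu}$ induces an $M$-linear map $\bar D$ of degree $\gamma$ on $\bar A$. It satisfies
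\begin{align}\label{eq:right}
\bar D(fg)=q^{\gamma\cdot|g|}\bar D(f)g+f\bar D(g).
\end{align}
It is locally nilpotent, and $\bar D(x)=1$ for some $x\in\bar A_{-\gamma}$. Hence $B=\ker\bar D$ is an $M$-subalgebra and $\bar A=\bigoplus_nBx^n$. Thus $\ch B=(1-e^\gamma)\ch A$. By Lemma \ref{lem:m}(3), $\gamma$ is a positive root and $\Psi(A)\setminus\Psi(B)=\{\gamma\}$. Both sets are biclosed, so $\gamma$ is a wall by Lemma \ref{lem:flip}.
\end{proof}

\begin{prop}\label{prop:der}
Let $A=A(\Psi,V,\omega)$ and $\mu\in\Phi_j$. If $\mu-\gamma\in N$ for a positive wall $\gamma$ of $\Psi$, then $\Der_\mu(A)$ is spanned by a nonzero element $D_\mu$ which commutes with $\Aut(A)$. Otherwise $\Der_\mu(A)=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:wall} we may assume that $\gamma$ exists. It is unique by \eqref{eq:iso}. By Lemma \ref{lem:basic}(2), an element of $\Der_\mu$ is the same as an extension of the action to $M\ot k[E_\mu]$. We have $\theta(\mu)=\theta(\gamma)=0$ for $\theta=\theta_\Psi$. So restriction and induction identify $\Der_\mu(A)$ with $\Der_\mu(A_{(0)})$.

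Let $\Sigma$ be the base in \eqref{eq:bicl} if it contains $\gamma$, and its image under $s_\gamma$ otherwise. Reflect $A_{(0)}$ along a fixed minimal gallery to $\Sigma$. The root $\gamma$ remains positive throughout. Each step relates an algebra $B$ with a pure root $\al\neq\gamma$ to its reflection $B'$. Let $D\in\Der_\mu(B)$. Then $D(X_\al)\in T$. If it were nonzero, then $\al\in\gamma+\Lambda_0$, and $\al\ge\gamma$ by Lemma \ref{lem:wall}. This contradicts \eqref{eq:simple}. So $\al$ remains pure after adjoining $E_\mu=D$. Proposition \ref{prop:refl}, applied with $E_\mu$ adjoined, now shows that restriction is a bijection $\Der_\mu(B)\to\Der_\mu(B')$.

Let $S=\Sigma\cap\Psi$. It contains $\gamma$ and consists of walls. Consider $B=U^+(S)^*\ot\cW(V,\omega)$, with $wf=q^{-|w|\cdot|f|}fw$ for $f$ in the first and $w$ in the second factor, and with $E_\al=0$ for $\al\in\Sigma\setminus S$. This is a connected algebra with the data $(\Psi,V,\omega)$. By Proposition \ref{prop:one} it is the algebra at the end of the gallery.

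Any $D\in\Der_\mu(B)$ preserves $\cW(V,\omega)=B^{U^+(\Sigma)}$, and so kills it by \eqref{eq:iso}. Further, $D(X_\al)\in T_{\mu-\al}$, which is zero for $\al\in S\setminus\{\gamma\}$. So $D$ is determined by $D(X_\gamma)\in ku_{\mu-\gamma}$. Conversely, the operator on $U^+(S)^*$ given by $\bar D(f)(x)=f(E_\gamma x)$ commutes with the action and satisfies \eqref{eq:right}. Hence $D_\mu(fw)=\bar D(f)u_{\mu-\gamma}w$ defines an element of $\Der_\mu(B)$ with $D_\mu(X_\gamma)=u_{\mu-\gamma}$. Automorphisms fix $X_\gamma$ and $T$, so they commute with $D_\mu$.
\end{proof}

\section{Right coideal subalgebras of $U$}\label{sec:class}
\subsection{Parabolic reduction}
Write $U_i^+=U^+(\Pi_i)$. Let $A$ be a connected $U_1^+\ot U_2^+$-algebra. Then $A_1=A^{U_2^+}$ is a connected $U_1^+$-algebra. If $A$ comes from a right coideal subalgebra $C$, then $A_1$ comes from $C\cap U^{\ge0}$. Let $\theta=\theta_{\Psi(A_1)}$, extended to $\Lambda$ as before. The extension need not vanish on $Q_2$, so $a\mapsto\theta(|a|)$ need not be a $\theta$-grading of $A$.

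\begin{prop}\label{prop:par}
The algebra $A$ has a unique $\theta$-grading, and $A\cong\Ind A_{(0)}$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the category of $\Lambda$-graded $A_1$-bimodules which are $U_1^+$-modules, such that the Leibniz rule holds for both multiplications. For $\lambda\in Q_2$ let $S_\lambda=e_\lambda A_1$ be free of rank one, where $e_\lambda$ is invariant of degree $\lambda$ and $e_\lambda a=q^{\lambda\cdot|a|}ae_\lambda$. These objects are simple, and $S_\lambda\ot_{A_1}S_{\lambda'}\cong S_{\lambda+\lambda'}$. Each $y\in U_2^+$ of degree $\nu$ defines a morphism
\begin{align}\label{eq:y}
A\to S_{-\nu}\ot_{A_1}A,\qquad a\mapsto e_{-\nu}\ot y(a).
\end{align}
Filter $A$ by the annihilators of the elements of $U_2^+$ of height $>n$. By \eqref{eq:y} each layer embeds into a finite sum of objects $S_\lambda$. So $A$ is a union of objects of finite length with composition factors $S_\lambda$.

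\emph{Claim. If $\theta(\lambda)\neq\theta(\lambda')$, then $S_\lambda\not\cong S_{\lambda'}$ and every extension of $S_\lambda$ by $S_{\lambda'}$ splits.}

After tensoring we may assume that $\lambda'=0$. Then $\lambda\notin N+\Lambda_0$, and $\lambda\cdot\lambda\neq0$ because $\lambda\in Q_2\setminus\Z\delta_2$. The invariants of $S_\lambda$ and $S_0$ have different degrees, which proves the first assertion. An extension has the form $Y=A_1\oplus XA_1$ with $|X|=\lambda$. The elements $E_\al(X)$ and $D(a)=Xa-q^{\lambda\cdot|a|}aX$ lie in $A_1$.

Suppose that $X$ can be chosen invariant. Then $D\in\Der_\lambda(A_1)$. As $\theta$ vanishes on the walls of $\Psi(A_1)$, Lemma \ref{lem:wall} gives $D=0$. So the extension splits.

Otherwise $Y^{U_1^+}=T$, and leading terms are defined for the elements of $Y$. Choose $X$ with $\gamma=\ld(X)$ minimal. Then $x=\bar X\notin\bar A_1$, and $\theta(\gamma)=-\theta(\lambda)\neq0$ by \eqref{eq:ld}. Taking leading terms of $E_\al(X)$ and $D(a)$ gives $E_\al(x)\in\bar A_1$ and $\bar A_1x\subseteq x\bar A_1+\bar A_1$. Hence the spaces $B_n=\sum_{m\le n}x^m\bar A_1$ are submodules of $(U_1^+)^*$, and their union $B$ is a subalgebra. The kernel of the surjection $\bar A_1\to B_n/B_{n-1}$, $f\mapsto x^nf$, is a submodule and a right ideal. So it is either $0$ or $\bar A_1$. Therefore $\ch B/\ch A_1$ is a power series in $e^\gamma$ which begins with $1+e^\gamma$. By Lemma \ref{lem:m}(3), $\gamma$ is a root and $\Psi(A_1)\setminus\Psi(B)=\{-\gamma\}$. By Lemma \ref{lem:flip}, $-\gamma$ is a wall of $\Psi(A_1)$. This contradicts $\theta(\gamma)\neq0$, and the claim is proved.

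By the claim, $A=\bigoplus_sA^s$ in $\mathcal C$, where $A^s$ has only composition factors $S_\lambda$ with $\theta(\lambda)=s$. Multiplication is a morphism $A\ot_{A_1}A\to A$, so $A^sA^{s'}\subseteq A^{s+s'}$. By \eqref{eq:y}, an element of $U_2^+$ of degree $\nu$ maps $A^s$ to $A^{s+\theta(\nu)}$. Give a homogeneous $a\in A^s$ the new degree $\theta(|a|)-s$. Then $U_2^+$ acts with degree zero. As a $U_1^+$-module with the new grading, each $S_\lambda$ is isomorphic to $A_1$ with its $\theta$-grading. So we have defined a $\theta$-grading of $A$. The map $\iota$ is bijective for $A_1$ by Proposition \ref{prop:bicl}. As $\Ind$ is exact and commutes with directed unions, $\iota$ is bijective for $A$.

Finally, consider any $\theta$-grading of $A$, and decompose $A$ according to the values of $\theta(|a|)-s$ for $a\in A_{(s)}$. This value is zero on $A_1$, so the summands are subobjects. By \eqref{eq:y} it is $\theta(\lambda)$ on each composition factor $S_\lambda$. Hence the decomposition is the one above, which proves uniqueness.
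\end{proof}

\subsection{The classification}
Let $L\subseteq Q$ be a subgroup and $N=N_L$. For biclosed sets $\Psi_1,\Psi_2\subseteq\Phi$ define
\[
\mathcal P(\Psi_1,\Psi_2)=\{(\beta,\gamma)\in\partial\Psi_1\times(\partial\Psi_2\cap\Phi^+)\,|\,\beta+\gamma\in L,\ \beta-\gamma\in L^\perp\}.
\]
The condition says that $\beta\oplus\gamma\in N$. So any two such pairs satisfy $(\beta,\beta')=(\gamma,\gamma')$, and $\mathcal P(\Psi_1,\Psi_2)$ is the graph of an isometric bijection between subsets of the walls. We regard $\Psi_i$ as a subset of $\Phi_i$ and write $\theta_i=\theta_{\Psi_i}$.

\begin{defi}
An \emph{$L$-datum} $\bd=(\Psi_1,\Psi_2,c,V,\omega)$ consists of two biclosed sets, a function $c:\mathcal P(\Psi_1,\Psi_2)\to k$, and a Heisenberg pair $(V,\omega)$ for $\zfrak^{\theta_1}\oplus\zfrak^{\theta_2}$.
\end{defi}

The standard algebra of $\bd$ is constructed as follows. Start with the connected $M(\Pi_2,\zfrak^{\theta_1})$-algebra $B^\flat=A(\Psi_2,V,\omega)$. For $\beta\in\partial\Psi_1$ put
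\begin{align}\label{eq:c}
E_{-\beta}=\begin{cases}c(\beta,\gamma)D_{-\beta}&\text{if }(\beta,\gamma)\in\mathcal P(\Psi_1,\Psi_2)\text{ for some }\gamma,\\0&\text{otherwise.}\end{cases}
\end{align}
Proposition \ref{prop:red} for $\Psi_1$ and $M''=U_2^+$ yields an algebra $B$. Let $C(L,\bd)$ be the $L$-algebra which corresponds to $\Ind B$ under Proposition \ref{prop:twist}.

\begin{thm}\label{thm:comod}
The algebra $C(L,\bd)$ is defined for every $L$-datum $\bd$. Every $L$-algebra is isomorphic to $C(L,\bd)$ for a unique $\bd$, and $\Aut C(L,\bd)\cong\Hom_T(V,T)_0$.
\end{thm}
\begin{proof}
For the first claim we must verify the Serre relations for \eqref{eq:c}. Only distinct pairs $(\beta,\gamma),(\beta',\gamma')\in\mathcal P(\Psi_1,\Psi_2)$ need to be considered. Put $a=a_{\beta\beta'}=a_{\gamma\gamma'}\le0$. The Serre expression in $E_{-\beta}$ and $E_{-\beta'}$ is a skew derivation, so it lies in $\Der_\mu(B^\flat)$ for $\mu=-(1-a)\beta-\beta'$. Suppose that it is nonzero. By Lemma \ref{lem:wall} and \eqref{eq:iso} there is a wall $\gamma''$ of $\Psi_2$ with
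\[
\gamma''\in(1-a)\gamma+\gamma'+\Z\delta .
\]
Then $2(\gamma,\gamma'')/(\gamma,\gamma)=2-a>0$. Hence $\gamma''=\gamma$ and $a=0$, and so $\gamma'\in\Z\delta$. This is impossible.

By Proposition \ref{prop:twist} it remains to classify connected $U_1^+\ot U_2^+$-algebras $A$. The set $\Psi_1=\Psi(A^{U_2^+})$ is an invariant of $A$, and it is biclosed by Proposition \ref{prop:bicl}. Induction commutes with taking $U_2^+$-invariants. So by Proposition \ref{prop:par} and Lemma \ref{lem:ind}, it is an equivalence from the algebras $B$ in Proposition \ref{prop:red}(a), for $\Psi_1$ and $M''=U_2^+$, to the algebras $A$ with invariant $\Psi_1$. These are therefore equivalent to connected $M(\Pi_2,\zfrak^{\theta_1})$-algebras $B^\flat$ with elements $E_{-\beta}\in\Der_{-\beta}(B^\flat)$ satisfying the Serre relations. By Proposition \ref{prop:one}, $B^\flat\cong A(\Psi_2,V,\omega)$ for unique $\Psi_2$, $V$, and $\omega$. By Proposition \ref{prop:der}, the $E_{-\beta}$ are of the form \eqref{eq:c} for a unique $c$, and they commute with all automorphisms of $B^\flat$. This proves the remaining claims.
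\end{proof}

Together with Lemma \ref{lem:char} this gives the description of right coideal subalgebras.

\begin{thm}\label{thm:coid}
The map $(L,\bd,\phi)\mapsto C(L,\bd)_\phi$ induces a bijection from
\[
\bigsqcup_{L}\ \bigsqcup_{\bd}\ \Char_L(C(L,\bd))\big/\Hom_T(V,T)_0
\]
onto the set of right coideal subalgebras $C$ of $U$ for which $C\cap U^0$ is a Hopf algebra. Here $L$ runs over the subgroups of $Q$ and $\bd=(\Psi_1,\Psi_2,c,V,\omega)$ over the $L$-data. \qed
\end{thm}

\begin{rema}
If $L\cap\Z\delta=0$, then no nonzero element of $\N_0\delta_1+\N_0\delta_2$ lies in $N_L$. Hence $\omega=0$ and $\Hom_T(V,T)_0=0$, and distinct characters give distinct coideal subalgebras. The subgroups $L$ containing $\delta$ describe the quantum loop algebra $U/(K_\delta-1)$, again by \cite[Theorem 1]{Ta1}.
\end{rema}

\begin{rema}
The algebra $U$ itself has $L=Q$ and $\Psi_1=\Psi_2=\Phi^+$, and each simple root $\al$ is matched with $\al$. A generalized $q$-Onsager algebra has $L=0$, $\Psi_1=\Phi^-$, and $\Psi_2=\Phi^+$, and $-\al$ is matched with $\al$. For $\widehat{\mathfrak{sl}}_2$ the biclosed sets are the sets $\pm w\Phi^+$, which have two walls and $\zfrak^\theta=0$, and the two sets $\pm\al+\Z\delta$, which have no walls and $\dim\zfrak^\theta_{n\delta}=1$ for all $n\ge1$.
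\end{rema}

\begin{rema}
Let $C$ lie in the Hopf subalgebra of finite type given by a proper subset of $\Pi$. Then both $\Psi_i\cap\Phi^+$ are finite. So $\Psi_i=w_i\Phi^-$ with $w_i$ in the finite Weyl group, and $V=0$. The support of $c$ consists of pairs $(-w_1\al,-w_2t(\al))$, where $t$ is an isometry between two sets of simple roots and $w_2t(\al)<0$. This is a generalized Belavin--Drinfeld triple. If $C$ lies in the Borel part, then $w_2=1$, and one recovers the triples $(w,\phi,L)$ of \cite{HK1}.
\end{rema}

\appendix
\section{Affine root systems}
The reflection arrangement of $\Phi$ is that of an untwisted affine root system \cite[VI.2.5]{Bo}. The statements below are not affected if roots are multiplied by positive numbers. We may therefore assume that $\Phi=\mathring\Phi+\Z\delta$ for a finite root system $\mathring\Phi$. The sets $\al+\Z\delta$ with $\al\in\mathring\Phi$ are called \emph{strings}.

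\begin{lem}\label{lem:comb}
Let $\Phi=\Psi\sqcup-\Psi$. Assume that $\Psi$ meets every plane which is spanned by two roots and does not contain $\delta$ in a positive system. Then there are a linear form $\theta$ with $\theta(\delta)=0$ and a base of $\Phi^\theta$, such that $\Psi$ contains all roots with $\theta>0$ and each component of the base lies in $\Psi$ or in $-\Psi$.
\end{lem}
\begin{proof}
By assumption, $\Psi$ is closed under sums which are real roots. So its image $R$ in $\mathring\Phi$ is closed, and $R\cup-R=\mathring\Phi$. By \cite[VI.1.7]{Bo} we have $R=\{\al\,|\,\theta(\al)\ge0\}$ for some $\theta$. Thus $\Psi$ contains all roots with $\theta>0$, and both $\Psi$ and $-\Psi$ meet every string in $\Phi^\theta$.

Consider one component of $\Phi^\theta$, and suppose that each of its bases meets $\Psi$. Starting from any base, reflect repeatedly at a simple root in $\Psi$. No hyperplane is crossed twice, since $\Psi\cap-\Psi=\emptyset$. The roots crossed are those which are positive at the start and negative later, and they lie in $\Psi$. Infinitely many of them belong to one string. So there is an $\al$ with $\al+n\delta\in\Psi$ for all large $n$.

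If the component has only two strings, choose $n$ with $\al+n\delta\in\Psi$ and $\al+(n-1)\delta\notin\Psi$. Then $\{\al+n\delta,-\al-(n-1)\delta\}$ is a base in $\Psi$.

Otherwise, the property of $\al$ passes to $\al+\beta$ whenever $\beta$ and $\al+\beta$ are finite roots of the component, because the string of $\beta$ meets $\Psi$. In an irreducible finite root system of rank at least two, any two roots are joined by such steps. Indeed, in rank two neighboring roots form an acute angle, and any two nonorthogonal roots lie in an irreducible subsystem of rank two. So only finitely many positive roots of the component lie outside $\Psi$. A base which minimizes their number is contained in $\Psi$.
\end{proof}

\begin{lem}\label{lem:flip}
A biclosed set $\Psi$ determines $\Phi^\theta$, the signs, and the base in \eqref{eq:bicl}. If $\Psi'$ is biclosed and $\Psi\setminus\Psi'=\{\gamma\}$, then $\gamma\in\partial\Psi$.
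\end{lem}
\begin{proof}
A string with $\theta>0$ lies in $\Psi$, and a string with $\theta<0$ is disjoint from $\Psi$. A string in $\Phi^\theta$ meets $\Psi$ in a half-line, whose direction is given by the sign $\epsilon_J$. So $\Phi^\theta$, the set of roots with $\theta>0$, and the signs can be read off from $\Psi$, even after finitely many roots have been changed. The positive system of $\Phi^\theta$ is then determined by $\Psi$. If $\Psi\setminus\Psi'=\{\gamma\}$, it follows that $\gamma\in\Phi^\theta$ and that the alcoves of $\Psi$ and $\Psi'$ are separated only by the hyperplane of $\gamma$. Hence they are adjacent, and $\gamma$ is a wall.
\end{proof}

\end{document}
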